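\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16.1cm,textheight=23cm,centering]{geometry}
\usepackage{enumitem,hyperref}
\hypersetup{hidelinks}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Fcal}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\title[Counting zero-sum subsequences]{Counting zero-sum subsequences:
A short proof of the Bialostocki--Lotspeich conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bialostocki--Lotspeich conjecture; Zero-sum sequences;
Erd\H{o}s--Ginzburg--Ziv theorem; Scherk's theorem}

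\begin{document}
\begin{abstract}
Let $G$ be an abelian group of order $n\ge2$, and let $S$ be a sequence
of $\ell$ elements of $G$. We show that there are at least
$$\binom{\lfloor \ell/2\rfloor}{n}+\binom{\lceil \ell/2\rceil}{n}$$
ways to choose $n$ terms of $S$ with sum zero. For cyclic $G$ this was
conjectured by Bialostocki and Lotspeich in 1992 and recently proved by
Wang and Zeng. Our proof is a single induction on $\ell$. It is
self-contained, makes no use of the factorization of $n$, and needs no
numerical estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be an abelian group of order $n$, written additively. By a
\emph{sequence} over $G$ we mean a finite list
$S=g_1\cdot\ldots\cdot g_\ell$ of elements of $G$, in which terms may
repeat and order is disregarded. Its length $\ell$ is written $|S|$, and
$\Fcal(G)$ is the set of all sequences over $G$. Erd\H{o}s, Ginzburg,
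and Ziv \cite{EGZ1961} proved that some $n$ terms of $S$ add up to zero
as soon as $|S|\ge2n-1$.

To measure how many such choices there are, let $\mathsf N_0^n(S)$ be the
number of $n$-element sets $I\subseteq\{1,\ldots,\ell\}$ for which
$\sum_{i\in I}g_i=0$. If $G$ is cyclic with generator $g$, and $S$
consists of $\lceil\ell/2\rceil$ copies of $0$ and
$\lfloor\ell/2\rfloor$ copies of $g$, then $n$ terms add up to zero
exactly when they are all equal. In that case $\mathsf N_0^n(S)$ is
\[
 B(\ell,n)=\binom{\lfloor\ell/2\rfloor}{n}+\binom{\lceil\ell/2\rceil}{n}.
\]
Bialostocki and Lotspeich \cite[Conjecture~5.4]{BL1992} predicted that
this example is extremal; see also \cite[Conjecture~8.8]{GG2006}.

\begin{conjecture}[Bialostocki--Lotspeich]\label{con:BL}
Every sequence $S$ over a cyclic group of order $n\ge2$ satisfies
$\mathsf N_0^n(S)\ge B(|S|,n)$.
\end{conjecture}

The early results restrict either $n$ or $|S|$. With $p,q$ denoting
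distinct primes, the case $n=pq$ and the case of $|S|$ large in terms of
$n$ are due to F\"uredi and Kleitman \cite{FK1993}, the cases $n=p^a$ and
$n=p^aq$ to Kisin \cite{Kisin1994}, and the case $|S|<5n/2$ to Gao
\cite{Gao1999}. Grynkiewicz \cite{Grynkiewicz2006} reached
$|S|\le19n/3$, and his result covers noncyclic groups as well.

Conjecture~\ref{con:BL} was settled in 2026 by Wang and Zeng
\cite{WZ2026}. They argue by induction on $n$, starting from the theorems
of Kisin and Grynkiewicz. Even $n$, multiples of $3$, and sequences
concentrated in one residue class each require their own reduction, and
what remains is treated with random matchings and Kneser's theorem.
Several of these steps depend on delicate numerical inequalities.

In this paper we give a short proof that uses none of these results. It
applies without change to all finite abelian groups.

\begin{theorem}\label{thm:main}
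If $G$ is an abelian group of order $n\ge2$, then every $S\in\Fcal(G)$
satisfies
\[
 \mathsf N_0^n(S)\ge
 \binom{\lfloor |S|/2\rfloor}{n}+\binom{\lceil |S|/2\rceil}{n}.
\]
\end{theorem}

The idea is to translate $S$ so that $0$ is a most frequent term, and to
count, more generally, the $k$-term subsequences whose sum lies in a
target set $X$ containing $0$. We remove from $S$ a set $A$ of distinct
terms. The subsequences that avoid $A$ still have the target $X$, while
those that use one term of $A$ have the new target $X-A$.
Section~\ref{sec:target} shows how to choose $A$ so that the target gains
at least $|A|-1$ elements and $0$ remains most frequent.
Section~\ref{sec:gaps} supplies an extension of $B(\ell,n)$ that fits the
resulting recursion, and Section~\ref{sec:proof} carries out the
induction.

Some of the ingredients are classical. Moving a most frequent term to $0$
and then applying Scherk's addition theorem \cite{Scherk1955} is the
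method behind Gao's generalization of the Erd\H{o}s--Ginzburg--Ziv
theorem \cite{Gao1996}. The same translation is used for counting in
\cite[Lemma~2.3]{WZ2026}, when one term fills half of the sequence.
Enlarging a sumset by one pair of distinct terms at a time goes back to
the Cauchy--Davenport proof of the Erd\H{o}s--Ginzburg--Ziv theorem (see
\cite{AD1993}), and pairs are also counted in
\cite[Proposition~7.1]{WZ2026}. What we add is the stronger induction
hypothesis, Proposition~\ref{prop:target}, and the two lemmas that
sustain it.

\section{Preliminaries}\label{sec:preliminaries}

Our notation is that of \cite{GG2006}. From now on $G$ is a finite
abelian group. For $S=g_1\cdot\ldots\cdot g_\ell\in\Fcal(G)$, the number
of occurrences of $g$ in $S$ is $\mathsf v_g(S)$, the largest of these
numbers is $\mathsf h(S)$, and $\supp(S)$ is the set of elements that
occur in $S$. So $\mathsf v_0(S)=\mathsf h(S)$ means that no element is
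more frequent than $0$; this holds for the empty sequence. For
$X\subseteq G$ and an integer $k\ge0$, put
\[
 \mathsf N_X^k(S)=\Bigl|\Bigl\{I\subseteq\{1,\ldots,\ell\}:
        |I|=k,\ \sum_{i\in I}g_i\in X\Bigr\}\Bigr|,
\]
where an empty sum is $0$.

For $X,A\subseteq G$ we write $X-A=\{x-a:x\in X,\ a\in A\}$. The subgroup
$\Stab(X)=\{h\in G:X+h=X\}$ is the \emph{stabilizer} of $X$. The set $X$
is a union of cosets of $\Stab(X)$. In particular,
$\Stab(X)\subseteq X$ when $0\in X$.

The only addition theorem we need is the following. To keep the paper
self-contained, we include its standard proof by the Dyson transform.

\begin{theorem}[Scherk \cite{Scherk1955}]\label{thm:scherk}
If $X,A\subseteq G$ and $X\cap A=\{0\}$, then $|X-A|\ge|X|+|A|-1$.
\end{theorem}

\begin{proof}
We use induction on $|A|$, the case $A=\{0\}$ being clear. Take
$a\in A\setminus\{0\}$. The sets $X$ and $X-a$ have the same size, and
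only the first contains $0$. Hence $e-a\notin X$ for some $e\in X$. Put
\[
 X'=X\cup(e-A),\qquad A'=\{b\in A:e-b\in X\}.
\]
Then $0\in A'$, $a\notin A'$, and $|X'|+|A'|=|X|+|A|$. Also
$X'-A'\subseteq X-A$, because $(e-b)-b'=(e-b')-b\in X-A$ for $b\in A$ and
$b'\in A'$.

It remains to check that $X'\cap A'=\{0\}$, since the induction
hypothesis for $X',A'$ then gives the result. Let $b'\in X'\cap A'$. If
$b'\in X$, then $b'\in X\cap A=\{0\}$. If $b'=e-b$ with $b\in A$, then
$b=e-b'\in X\cap A$, so $b=0$, and again $b'=e\in X\cap A=\{0\}$.
\end{proof}

\section{Subsets with even gaps}\label{sec:gaps}

The \emph{gaps} of a set $\{i_1<\cdots<i_k\}$ of positive integers are
the $k$ numbers $i_1,\ i_2-i_1,\ \ldots,\ i_k-i_{k-1}$. For integers
$\ell\ge0$ and $0\le d\le k$, let $f_{k,d}(\ell)$ be the number of
$k$-element subsets of $\{1,\ldots,\ell\}$ whose last $d$ gaps are even.
The last $n-1$ gaps of an $n$-element set are even precisely when its
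elements all have the same parity. Thus
\begin{equation}\label{eq:f-values}
 f_{k,d}(\ell)\le\binom\ell k
 \qquad\text{and}\qquad
 f_{n,n-1}(\ell)=B(\ell,n).
\end{equation}

\begin{lemma}\label{lem:gaps}
Let $a,d,k,\ell$ be integers with $2\le a\le d+1$, $d\le k$, and
$a\le\ell$. Then
\[
 f_{k,d}(\ell)\le f_{k,d}(\ell-a)+f_{k-1,\,d-a+1}(\ell-a).
\]
\end{lemma}

\begin{proof}
A set is determined by its gaps, and it lies in $\{1,\ldots,\ell\}$ if
and only if their sum is at most $\ell$. Therefore
\[
 F_{k,d}(t):=\sum_{m\ge0}f_{k,d}(m)\,t^m
 =\frac1{1-t}\Bigl(\frac t{1-t}\Bigr)^{k-d}
             \Bigl(\frac{t^2}{1-t^2}\Bigr)^{d}
 =\frac{t^{k+d}}{(1-t)^{k+1}(1+t)^d}.
\]
The first product shows that $P(t)=(1-t)F_{k,d}(t)$ has nonnegative
coefficients, and the last expression gives
\begin{align*}
 (1-t^a)\,F_{k,d}(t)&=(1+t+\cdots+t^{a-1})\,P(t),\\
 t^a\,F_{k-1,\,d-a+1}(t)&=(1+t)^{a-1}\,P(t).
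\end{align*}
Since $\binom{a-1}{j}\ge1$ for $0\le j\le a-1$, the coefficient of
$t^\ell$ in the first line is at most that in the second. This is the
stated inequality.
\end{proof}

\section{Enlarging the target set}\label{sec:target}

The next lemma selects the terms to be removed in the inductive step. We
can always take either the whole support or two nonzero terms.

\begin{lemma}\label{lem:choice}
Let $0\in X\subseteq G$, and let $S\in\Fcal(G)$ satisfy
$\mathsf v_0(S)=\mathsf h(S)$ and $\supp(S)\not\subseteq\Stab(X)$. Then
there is a set $A\subseteq\supp(S)$ with $|A|\ge2$ such that
\begin{enumerate}
\item $0\in X-A$;
\item $|X-A|\ge|X|+|A|-1$;
\item the sequence $S'$ obtained from $S$ by deleting one copy of each
element of $A$ satisfies $\mathsf v_0(S')=\mathsf h(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\supp(S)$ and $H=\Stab(X)$. The hypotheses give $0\in V$ and
$|V|\ge2$. Condition (1) says that $A$ meets $X$. Condition (3) holds if
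$A=V$, since every positive multiplicity then drops by one, and it also
holds if $0\notin A$.

If $V\cap X=\{0\}$, take $A=V$; condition (2) is
Theorem~\ref{thm:scherk}. Otherwise fix a nonzero $x\in V\cap X$.

If some nonzero $y\in V$ lies outside $x+H$, take $A=\{x,y\}$. The sets
$X-x$ and $X-y$ are distinct and of the same size, so their union $X-A$
has at least $|X|+1$ elements.

Finally, if $V\setminus\{0\}\subseteq x+H$, take $A=V$. Here
$|V|\le|H|+1$, and $x\notin H$ because $V\not\subseteq H$. So $X$ and
$X-x$ are distinct unions of cosets of $H$, of the same size, and
\[
 |X-A|\ge|X\cup(X-x)|\ge|X|+|H|\ge|X|+|A|-1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The two lemmas combine to give a lower bound for an arbitrary target set
containing $0$.

\begin{proposition}\label{prop:target}
Let $0\in X\subseteq G$, and let $d,k$ be integers with
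$|G\setminus X|\le d\le k$. If $S\in\Fcal(G)$ satisfies
$\mathsf v_0(S)=\mathsf h(S)$, then
\[
 \mathsf N_X^k(S)\ge f_{k,d}(|S|).
\]
\end{proposition}

\begin{proof}
We use induction on $\ell=|S|$, for all $X,d,k$ at once. Suppose first
that $\supp(S)\subseteq\Stab(X)$, which includes the case $\ell=0$. Then
any $k$ terms have their sum in $\Stab(X)\subseteq X$, so
$\mathsf N_X^k(S)=\binom\ell k\ge f_{k,d}(\ell)$ by \eqref{eq:f-values}.

Otherwise take $A$ and $S'$ from Lemma~\ref{lem:choice}, and put $a=|A|$.
Then $2\le a\le\ell$ and $|S'|=\ell-a$. By condition (2) of that lemma,
\begin{equation}\label{eq:parameters}
 0\le|G\setminus(X-A)|\le d-a+1\le k-1.
\end{equation}
Regard the positions of $S'$ as positions of $S$. If $k-1$ positions of
$S'$ have sum $x-g$, with $x\in X$ and $g\in A$, then adjoining the
deleted position that carries $g$ produces $k$ positions of $S$ with sum
$x$. Different sets of $k-1$ positions produce different sets in this
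way, and none of the sets produced lies within $S'$. Hence
\begin{equation}\label{eq:recursion}
 \mathsf N_X^k(S)\ge\mathsf N_X^k(S')+\mathsf N_{X-A}^{k-1}(S').
\end{equation}
By \eqref{eq:parameters} and conditions (1) and (3) of
Lemma~\ref{lem:choice}, the induction hypothesis applies to $S'$ both
with $(X,d,k)$ and with $(X-A,\,d-a+1,\,k-1)$. Together with
\eqref{eq:recursion} and Lemma~\ref{lem:gaps}, it gives
\[
 \mathsf N_X^k(S)\ge f_{k,d}(\ell-a)+f_{k-1,\,d-a+1}(\ell-a)
 \ge f_{k,d}(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $g\in G$ with $\mathsf v_g(S)=\mathsf h(S)$, and subtract $g$ from
every term of $S$. As $ng=0$, no sum of $n$ terms is affected, so we may
assume that $\mathsf v_0(S)=\mathsf h(S)$. Apply
Proposition~\ref{prop:target} with $X=\{0\}$, $d=n-1$, and $k=n$. By
\eqref{eq:f-values},
\[
 \mathsf N_0^n(S)\ge f_{n,n-1}(|S|)
 =\binom{\lfloor |S|/2\rfloor}{n}+\binom{\lceil |S|/2\rceil}{n}.\qedhere
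\]
\end{proof}

\section*{Declaration on the use of AI}

The proof and the text of this paper were produced by a large language
model.

\end{document}
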